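\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of existence and stability of ground states for a system of Schr\"odinger equations with derivative nonlinearities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
Hirayama and Ikeda proved existence of ground states, global well-posedness below the ground state level, and orbital stability of a set of traveling waves for the Colin--Colin system of laser-plasma interaction. We give short proofs of these results. Existence follows from Rellich's theorem and an algebraic inequality, which bounds the gradient of the action and shows that every minimizing sequence almost solves the equation. Stability follows from the factorization of one cubic polynomial. We also find that the set in their stability theorem is empty in two dimensions. In one dimension we replace their smallness condition on the speed by an explicit bound, equal to half of the limiting speed in the existence theorem.}
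\end{quote}

{\footnotesize\noindent{\it Mathematics Subject Classification} (2020): 35Q55; 35A15; 35B35\\
{\it Key words and phrases}: Schr\"odinger system, Derivative nonlinearity, Ground state, Global well-posedness, Orbital stability}

\section{Introduction}

This paper concerns ground states and their stability for the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu_1+\alpha \Delta u_1=-(\nabla \cdot u_3)u_2,\\
i\partial_tu_2+\beta \Delta u_2=-(\nabla \cdot \overline{u_3})u_1,\\
i\partial_tu_3+\gamma \Delta u_3=\nabla (u_1\cdot \overline{u_2}),\\
U|_{t=0}=U_0,\qquad U=(u_1,u_2,u_3),
\end{cases}
\end{equation}
on $\R^d$ with $d\in\{1,2,3\}$. Each $u_j$ takes values in $\C^d$, and $\alpha,\beta,\gamma$ are nonzero real numbers of the same sign. If $U$ is a solution, so is $\lambda U(\lambda^2t,\lambda x)$ for $\lambda>0$.

Colin and Colin \cite{CC04} obtained this system as a model for the interaction of a laser with a plasma, and they asked about the existence and stability of its solitary waves. Hirayama and Ikeda \cite{HI} gave answers by variational methods. Our aim is to prove their results by a simpler argument.

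We work in the energy space $\HH:=(H^1(\R^d))^{3d}$, where the local theory is known.

\begin{theorem}[Local well-posedness, \cite{Hirayama14,HKO21}]\label{lwp}
Let $(\alpha-\gamma)(\beta+\gamma)\neq0$. Then \eqref{NLS} is locally well-posed in $\HH$, with locally Lipschitz dependence on the data and with an existence time depending only on $\|U_0\|_{\HH}$. In particular, a maximal solution $U\in C(I_{\max};\HH)$ which is bounded in $\HH$ has $I_{\max}=\R$.
\end{theorem}

The charge $Q$, the energy $E=L+N$ and the momentum $P=(P_1,\dots,P_d)$ are given by
\begin{align*}
Q(U)&:=\|u_1\|_{L^2}^2+\tfrac12\|u_2\|_{L^2}^2+\tfrac12\|u_3\|_{L^2}^2,\\
L(U)&:=\tfrac\alpha2\|\nabla u_1\|_{L^2}^2+\tfrac\beta2\|\nabla u_2\|_{L^2}^2+\tfrac\gamma2\|\nabla u_3\|_{L^2}^2,\\
N(U)&:=\re\big(u_3,\nabla(u_1\cdot\overline{u_2})\big)_{L^2}
=-\re\int_{\R^d}(\nabla\cdot u_3)\,\overline{u_1}\cdot u_2\,dx,\\
P_k(U)&:=-\tfrac12\re(iU,\partial_kU)_{L^2}.
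\end{align*}

\begin{remark}
The solutions of Theorem~\ref{lwp} conserve $Q$, $E$ and $P$. For $Q$ and $E$ see \cite[Section 7]{Hirayama14}. For $P$, the usual argument applies. The flow is Lipschitz and commutes with translations, so difference quotients show that $H^2$ data stay in $H^2$. For such data, \eqref{NLS} and the translation invariance of $E$ give
\[
\tfrac{d}{dt}P_k(U)=-\re(i\partial_tU,\partial_kU)_{L^2}=-dE(U)[\partial_kU]=0.
\]
Continuous dependence extends the conclusion to all data in $\HH$.
\end{remark}

Suppose for now that $\alpha,\beta,\gamma>0$. We fix $(\omega,c)\in\R\times\R^d$ with
\begin{equation}\label{adm}
\omega>\frac{\sigma|c|^2}{4},\qquad \sigma:=\big(\min\{2|\alpha|,|\beta|,|\gamma|\}\big)^{-1},
\end{equation}
and define the action and the Nehari functional by
\[
S_{\omega,c}:=E+\omega Q+c\cdot P,\qquad
K_{\omega,c}(U):=\partial_\lambda S_{\omega,c}(\lambda U)\big|_{\lambda=1}.
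\]
The critical points $\Phi=(\varphi_1,\varphi_2,\varphi_3)\in\HH$ of $S_{\omega,c}$ are exactly the weak solutions of the stationary problem
\[
\begin{cases}
-\alpha \Delta \varphi_1+2\omega \varphi_1+i(c\cdot \nabla)\varphi_1=(\nabla \cdot \varphi_3)\varphi_2,\\
-\beta \Delta \varphi_2+\omega \varphi_2+i(c\cdot \nabla)\varphi_2=(\nabla \cdot \overline{\varphi_3})\varphi_1,\\
-\gamma \Delta \varphi_3+\omega \varphi_3+i(c\cdot \nabla)\varphi_3=-\nabla (\varphi_1\cdot \overline{\varphi_2}).
\end{cases}
\]
Each of them gives a traveling wave $(e^{2i\omega t}\varphi_1,e^{i\omega t}\varphi_2,e^{i\omega t}\varphi_3)(x-ct)$. Let $\mathcal{E}_{\omega,c}$ be the set of nonzero critical points. Its elements of least action are the \emph{ground states}, and they form the set $\mathcal{G}_{\omega,c}$. We also put
\begin{align*}
\mathcal{N}_{\omega,c}&:=\{U\in\HH\setminus\{0\}\mid K_{\omega,c}(U)=0\},\qquad
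\mu_{\omega,c}:=\inf_{\mathcal{N}_{\omega,c}}S_{\omega,c},\\
\M_{\omega,c}&:=\{\Phi\in\mathcal{N}_{\omega,c}\mid S_{\omega,c}(\Phi)=\mu_{\omega,c}\},\\
\M^*_{\omega,c}(\eta)&:=\{\Phi\in\M_{\omega,c}\mid G(\Phi)\ge\eta\},\qquad
G:=(4-2d)\omega Q+(3-d)\,c\cdot P.
\end{align*}

\begin{remark}
Negative coefficients are handled as in \cite{HI}. The function $U(-t,-x)$ solves \eqref{NLS} with coefficients $(-\alpha,-\beta,-\gamma)$, and the objects above are understood to be those of this reflected system. (Without the reflection, the quadratic part of $S_{\omega,c}$ would be indefinite.) Our estimates hold in both time directions, so it suffices to treat $\alpha,\beta,\gamma>0$.
\end{remark}

We now state the results, numbered as in the arXiv version of \cite{HI}.

\begin{theorem}[Existence of ground states]\label{exist}
Let $d\in\{1,2,3\}$ and assume \eqref{adm}. Then $\mathcal{G}_{\omega,c}=\M_{\omega,c}\neq\emptyset$.
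\end{theorem}

\begin{theorem}[Global well-posedness]\label{gwp}
Let $d\in\{1,2,3\}$ and $\alpha\ne\gamma$, and assume \eqref{adm}. If $S_{\omega,c}(U_0)<\mu_{\omega,c}$ and $K_{\omega,c}(U_0)>0$, then the solution is global and bounded in $\HH$, and $S_{\omega,c}(U(t))<\mu_{\omega,c}$ for all $t\in\R$.
\end{theorem}

\begin{corollary}\label{gwp2}
Let $d=2$, $\alpha\neq\gamma$, $|c_0|<2/\sqrt\sigma$ and $\Phi\in\M_{1,c_0}$. Every $U_0\in\HH$ with $Q(U_0)<Q(\Phi)-E(\Phi)$ gives a global solution.
\end{corollary}

\begin{theorem}[Orbital stability]\label{stab}
Let $d\in\{1,2\}$, $\alpha\neq\gamma$ and $\eta>0$. Assume \eqref{adm} and $\M^*_{\omega,c}(\eta)\neq\emptyset$. For each $\epsilon>0$ there is $\delta>0$ such that, whenever $\dist_{\HH}(U_0,\M^*_{\omega,c}(\eta))<\delta$, the solution is global and
\[
\sup_{t\in\R}\ \dist_{\HH}\big(U(t),\M^*_{\omega,c}(\eta)\big)<\epsilon .
\]
\end{theorem}

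\begin{corollary}\label{stab1}
Let $d=1$, $\alpha\neq\gamma$ and $\omega>\sigma c^2$. Then the whole set $\M_{\omega,c}$ is orbitally stable.
\end{corollary}

\begin{remark}
In \cite{HI}, Corollary~\ref{stab1} is obtained for $|c|$ below an unspecified threshold. We shall also see that $\M^*_{\omega,c}(\eta)$ is always empty for $d=2$. Thus Theorem~\ref{stab} has content only for $d=1$, and it leaves the stability of two-dimensional ground states undecided.
\end{remark}

Let us compare the proofs. In \cite{HI}, Theorem~\ref{exist} is proved by applying Lieb's compactness theorem, splitting the functionals by the Brezis--Lieb lemma, ruling out dichotomy, and eliminating a Lagrange multiplier. We use the fact that $N$ is linear in each component separately. It yields a bound for the gradient of the action (Proposition~\ref{grad}) whose right-hand side vanishes on minimizers and tends to zero along minimizing sequences. This gives the equation and the compactness together, with no splitting and no multiplier.

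The proof of Theorem~\ref{stab} in \cite{HI} uses elliptic regularity for a Pohozaev identity, the scaling law of $\mu_{\omega,c}$, a Taylor expansion in the parameters, and two families of invariant potential wells. We keep $(\omega,c)$ fixed and need none of this preparation. Complex conjugation disposes of $d=2$. For $d=1$, a single dilation shows that a cubic polynomial with conserved coefficients is nonnegative at the point $(-N/2\mu_{\omega,c})^{1/3}$. For a ground state this polynomial factors explicitly, and its double root traps $N(U(t))$.

Several ideas come from earlier work. The criterion $G>0$ is that of \cite{HI}. The plan of controlling one functional along the flow and then using compactness goes back to Cazenave--Lions \cite{CL82}, Shatah \cite{Shatah83} and Colin--Ohta \cite{CO06}. Our cubic is the difference between the action and its minimal level along the scaling curve of Hayashi \cite{Hayashi22}, the curve also used in \cite{HI}. Combining a sharp inequality with conservation laws is Weinstein's method \cite{Weinstein83}, and Wu \cite{Wu15} and Kwon--Wu \cite{KW18} used it to obtain a cubic inequality with a double root for the single derivative Schr\"odinger equation. Lemma~\ref{cube} is a form of the nonvanishing argument of Lieb \cite{Lieb83} and Lions \cite{Lions84}. Brezis and Lieb \cite{BL84} also obtain minimizers by first showing that a weak limit solves the equation. The bound \eqref{banach} is a case of Banach's theorem on polynomials in Hilbert space \cite{Banach38}, which for our $N$ has a direct proof. For the Nehari approach to traveling waves of quadratic systems without derivatives, see \cite{FHI,Li,HI26}. Apart from the facts on the Cauchy problem recalled above, we quote only the Sobolev and Rellich theorems.

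From now on $\alpha,\beta,\gamma>0$ and \eqref{adm} are assumed, and the subscripts $\omega,c$ are dropped. Constants $C$ depend only on the fixed parameters. We use the following notation, which is justified in Section~2.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
$\kappa$ & the number $|c|\sqrt{\sigma/(4\omega)}\in[0,1)$\\
$\|U\|^2$ & the quadratic form $2L(U)+2\omega Q(U)+2c\cdot P(U)$\\
$\langle\cdot,\cdot\rangle$ & the associated real inner product on $\HH$\\
$S'(U)$, $N'(U)$ & gradients with respect to $\langle\cdot,\cdot\rangle$\\
$D_k$ & the cube $k+(0,1)^d$, $k\in\Z^d$\\
\hline
\end{tabular}
\end{center}

\section{Properties of the action}

In this section we prove the inequalities on which the rest of the paper is based. By definition,
\begin{equation}\label{SK}
S(U)=\tfrac12\|U\|^2+N(U),\qquad K(U)=\|U\|^2+3N(U).
\end{equation}
Hence $\|U\|^2=-3N(U)=6S(U)$ on $\mathcal N$.

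\begin{lemma}[Coercivity]\label{coer}
We have $|c\cdot P|\le\kappa(L+\omega Q)$ on $\HH$. Consequently $\|\cdot\|$ is a translation invariant Hilbert norm, equivalent to $\|\cdot\|_{\HH}$.
\end{lemma}

\begin{proof}
Put $(a_1,a_2,a_3)=(\alpha,\beta,\gamma)$ and $(m_1,m_2,m_3)=(2,1,1)$. Then $|c|\le2\kappa\sqrt{a_jm_j\omega}$ for each $j$, and so
\[
|c\cdot P(U)|\le\frac{|c|}2\sum_{j}\|\nabla u_j\|_{L^2}\|u_j\|_{L^2}
\le\frac\kappa2\sum_j\big(a_j\|\nabla u_j\|_{L^2}^2+m_j\omega\|u_j\|_{L^2}^2\big).
\]
The right-hand side is $\kappa(L(U)+\omega Q(U))$.
\end{proof}

\begin{lemma}\label{cube}
For $U\in\HH$,
\[
|N(U)|\le C\|U\|^2\sup_{k\in\Z^d}\|U\|_{L^4(D_k)}\le C\|U\|^3 .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality and the embedding $H^1(D_k)\subset L^4(D_k)$, the contribution of $D_k$ to $N(U)$ is at most
\[
\|\nabla\cdot u_3\|_{L^2(D_k)}\|u_1\|_{L^4(D_k)}\|u_2\|_{L^4(D_k)}\le C\|U\|_{H^1(D_k)}^2\|U\|_{L^4(D_k)}.
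\]
Summing over $k$ gives the first inequality, and the same embedding gives the second.
\end{proof}

\begin{proposition}[Sharp inequality]\label{sharp}
We have $0<\mu<\infty$ and
\begin{equation}\label{sob}
54\mu\,N(U)^2\le\|U\|^6\qquad(U\in\HH).
\end{equation}
Moreover, $\M=\{\Phi\in\HH\mid \|\Phi\|^2=6\mu,\ N(\Phi)=-2\mu\}$.
\end{proposition}

\begin{proof}
On $\mathcal N$ we have $0<\|U\|^2=-3N(U)\le C\|U\|^3$, so $\mu>0$. If $N(U)\neq0$, then $\lambda U\in\mathcal N$ for $\lambda=-\|U\|^2/(3N(U))$. Therefore $6\mu\le\lambda^2\|U\|^2$, which is \eqref{sob}. Since $N\not\equiv0$, this also shows that $\mu<\infty$. The description of $\M$ follows from \eqref{SK}.
\end{proof}

The next estimate is the key to the existence theorem.

\begin{proposition}[Gradient inequality]\label{grad}
For $U\in\HH$,
\begin{equation}\label{gradineq}
\|S'(U)\|^2\le\|U\|^2+6N(U)+\frac{\|U\|^4}{6\mu}.
\end{equation}
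The right-hand side is zero when $\|U\|^2=6\mu$ and $N(U)=-2\mu$.
\end{proposition}

\begin{proof}
Write $\|u_j\|$ for the norm of the triple with $u_j$ in the $j$-th place and zeros elsewhere, so that $\|U\|^2=\sum_j\|u_j\|^2$. If $\|u_j\|=1$ for all $j$, then \eqref{sob} says that $2\mu N(U)^2\le1$. Since $N$ is real-trilinear, it follows that
\[
|N(u_1,u_2,u_3)|\le(2\mu)^{-1/2}\|u_1\|\,\|u_2\|\,\|u_3\|
\]
for all $U$. We apply this to each term of
\begin{equation}\label{dN}
\langle N'(U),W\rangle=N(w_1,u_2,u_3)+N(u_1,w_2,u_3)+N(u_1,u_2,w_3).
\end{equation}
The Cauchy--Schwarz inequality and $3(xy+yz+zx)\le(x+y+z)^2$ give
\begin{equation}\label{banach}
\|N'(U)\|^2\le\frac1{2\mu}\sum_{i<j}\|u_i\|^2\|u_j\|^2\le\frac{\|U\|^4}{6\mu}.
\end{equation}
Now expand $\|S'(U)\|^2=\|U+N'(U)\|^2$ and use $\langle N'(U),U\rangle=3N(U)$.
\end{proof}

\section{Existence of ground states}

\begin{proposition}[Compactness]\label{cpt}
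Suppose that $\|U_n\|^2\to6\mu$ and $N(U_n)\to-2\mu$. Then, after translations, a subsequence of $(U_n)$ converges in $\HH$ to an element of $\M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cube} we can translate the $U_n$ so that $\liminf\|U_n\|_{L^4(D_0)}>0$. Along a subsequence, $U_n\to V$ weakly in $\HH$ and, by Rellich's theorem, strongly in $L^4_{\rm loc}$. In particular $V\neq0$.

Let $W\in C_c^\infty$. In each term of \eqref{dN} for $U_n$, the first two factors converge strongly in $L^4(\operatorname{supp}W)$ and the divergence converges weakly in $L^2$. Hence $\langle S'(U_n),W\rangle\to\langle S'(V),W\rangle$. But $S'(U_n)\to0$ by \eqref{gradineq}, so $S'(V)=0$.

Thus $K(V)=\langle S'(V),V\rangle=0$, that is, $V\in\mathcal N$. It follows that
\[
\|V\|^2=6S(V)\ge6\mu=\lim\|U_n\|^2.
\]
The weak convergence is therefore strong, and $V\in\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
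A minimizing sequence for $S$ on $\mathcal N$ satisfies the hypothesis of Proposition~\ref{cpt}, so $\M\ne\emptyset$. By Proposition~\ref{grad} we have $\M\subset\mathcal E$, and clearly $\mathcal E\subset\mathcal N$. Hence the minimum of $S$ on $\mathcal E$ is $\mu$, and it is attained exactly on $\M$.
\end{proof}

We close the section with two properties of ground states needed for the dynamics. Both come from comparison with an explicit competitor.

\begin{proposition}\label{ident}
Every $\Phi\in\M$ satisfies
\begin{equation}\label{poh}
c\cdot P(\Phi)\le0,\qquad 2\omega Q(\Phi)+c\cdot P(\Phi)=(4-d)\mu .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{sharp}, $\Phi$ minimizes $\|\cdot\|$ on the set $\{N=-2\mu\}$. Complex conjugation preserves $L$, $Q$ and $N$ and changes the sign of $P$. Hence
\[
0\le\|\overline\Phi\|^2-\|\Phi\|^2=-4c\cdot P(\Phi).
\]
The functions $\Phi_\lambda(x)=\lambda^{(d-1)/3}\Phi(\lambda x)$, $\lambda>0$, also lie in $\{N=-2\mu\}$. Therefore
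\[
\tfrac12\|\Phi_\lambda\|^2=\lambda^{\frac{4-d}3}L(\Phi)+\lambda^{\frac{1-d}3}c\cdot P(\Phi)+\lambda^{-\frac{2+d}3}\omega Q(\Phi)
\]
is minimal at $\lambda=1$, which gives $(4-d)L+(1-d)c\cdot P-(2+d)\omega Q=0$ at $\Phi$. Eliminating $L$ by means of $L+c\cdot P+\omega Q=3\mu$ proves the identity.
\end{proof}

\section{Global well-posedness and stability}

\subsection{Proof of global existence}

\begin{proof}[Proof of Theorem~\ref{gwp}]
By \eqref{SK}, $\|U_0\|^2=6S(U_0)-2K(U_0)<6\mu$. If $\|U(t)\|^2=6\mu$ at some time, then $|N(U(t))|\le2\mu$ by \eqref{sob}, and so $S(U(t))\ge\mu$. This contradicts $S(U(t))=S(U_0)<\mu$. By continuity, $\|U(t)\|^2<6\mu$ on $I_{\max}$, and hence $I_{\max}=\R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gwp2}]
Take $(\omega,c)=(1,c_0)$. By \eqref{poh},
\[
Q(\Phi)-E(\Phi)=2Q(\Phi)+c\cdot P(\Phi)-S(\Phi)=\mu .
\]
We may assume $U_0\neq0$. Put $U_0^\lambda(x)=\lambda U_0(\lambda x)$. In two dimensions this scaling preserves $Q$, multiplies $P$ by $\lambda$, and multiplies $L$ and $N$ by $\lambda^2$. As $\lambda\to0$ we thus have $S(U_0^\lambda)\to Q(U_0)<\mu$ and $K(U_0^\lambda)\to2Q(U_0)>0$. Apply Theorem~\ref{gwp} to $U_0^\lambda$ for a small $\lambda$, and scale back.
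\end{proof}

\subsection{Proof of stability}

For $d=2$, \eqref{poh} gives $G=c\cdot P\le0$ on $\M$. So $\M^*(\eta)$ is empty for all $\eta>0$, and Theorem~\ref{stab} holds in this case.

Let $d=1$. For $U\in\HH$, define a real number $s(U)$ and a polynomial $p_U$ by
\[
N(U)=-2\mu\,s(U)^3,\qquad p_U(s):=E(U)+cP(U)\,s+\omega Q(U)\,s^2-\mu s^3 .
\]
The polynomial $p_U$ is conserved by the flow.

\begin{lemma}\label{cubic}
Let $d=1$.
\begin{itemize}
\item[{\rm (i)}] If $U\in\HH$ and $s(U)>0$, then $p_U(s(U))\ge0$.
\item[{\rm (ii)}] If $\Phi\in\M$, then $p_\Phi(s)=-(s-1)^2\big(\tfrac12G(\Phi)+\mu(s-1)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $s=s(U)$. In one dimension, dilations preserve $N$ and $P$. Hence \eqref{sob}, applied to $U(\cdot/s)$, reads
\[
s^{-1}L(U)+cP(U)+s\,\omega Q(U)\ge3\mu s^2 .
\]
Multiply by $s$ and insert $L(U)=E(U)+2\mu s^3$.

(ii) At $\Phi$ we have $E+cP+\omega Q=\mu$, and $cP+2\omega Q=3\mu$ by \eqref{poh}. These equations say that $p_\Phi(1)=p_\Phi'(1)=0$. Moreover $p_\Phi''(1)=2\omega Q-6\mu=-2(\omega Q+cP)=-G(\Phi)$, and the leading coefficient of $p_\Phi$ is $-\mu$.
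\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab} for $d=1$]
Let $\Phi\in\M^*(\eta)$ and $\|U_0-\Phi\|<\delta\le1$. Since $\|\Phi\|^2=6\mu$, the values of $E$, $Q$, $P$ and $N$ at $U_0$ and at $\Phi$ differ by at most $C\delta$, with $C$ independent of $\Phi$. The function $s(t):=s(U(t))$ is continuous on $I_{\max}$, and $|s(0)^3-1|\le C\delta$.

Put $a=\min\{\frac12,\frac{\eta}{4\mu}\}$. Whenever $|s(t)-1|\le a$, Lemma~\ref{cubic} and the conservation laws give
\begin{equation}\label{trap}
0\le p_{U_0}(s(t))\le p_\Phi(s(t))+C\delta\le-\frac\eta4\,(s(t)-1)^2+C\delta .
\end{equation}
If $\delta$ is small, then $|s(0)-1|<a$, and \eqref{trap} excludes $|s(t)-1|=a$. Hence \eqref{trap} holds on all of $I_{\max}$. Using $\|U(t)\|^2=2S(U_0)-2N(U(t))$ and the conservation of $G$, we obtain
\begin{equation}\label{close}
N(U(t))=-2\mu+O(\sqrt\delta),\quad
\|U(t)\|^2=6\mu+O(\sqrt\delta),\quad
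G(U(t))\ge\eta-C\delta,
\end{equation}
uniformly in $t$, $U_0$ and $\Phi$. In particular, the solution is global.

If the theorem were false, there would be solutions $U_n$ and times $t_n$ such that $\dist(U_n(0),\M^*(\eta))\to0$, while $\dist(U_n(t_n),\M^*(\eta))$ stays bounded away from zero. By \eqref{close} and Proposition~\ref{cpt}, a subsequence of translates of $U_n(t_n)$ converges to some $V\in\M$ with $G(V)\ge\eta$. Since $\M^*(\eta)$ is invariant under translations, this is a contradiction.
\end{proof}

\subsection{An explicit range of stable speeds for $d=1$}

\begin{proof}[Proof of Corollary~\ref{stab1}]
The hypothesis means that $\kappa<\frac12$. At any $\Phi\in\M$ we have $L+cP+\omega Q=3\mu$. Together with \eqref{poh}, this gives $L=\omega Q\ge\frac32\mu$. Lemma~\ref{coer} then yields $|cP|\le2\kappa\,\omega Q$, so that
\[
G(\Phi)=2(\omega Q+cP)\ge2(1-2\kappa)\,\omega Q\ge3(1-2\kappa)\mu .
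\]
Thus $\M=\M^*(\eta)$ for $\eta=3(1-2\kappa)\mu>0$, and Theorem~\ref{stab} applies.
\end{proof}

\end{document}
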